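\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lac}{\mathsf{lac}}
\newcommand{\osc}{\mathsf{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[Endpoint estimates for the quadratic Carleson operator]{Short Proofs of Endpoint Estimates for the Purely Quadratic Carleson Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fragkos, Krause and Lacey proved that the maximal quadratically modulated Hilbert transform $\C_2$ satisfies no $\Phi$-modular estimate with $\Phi(t)=o(t\log\log t)$, even when the modulations are restricted to $2^{\Z}$. We give a short proof that uses one integration by parts and a count of digits. We also give a single elementary argument for their two positive estimates. It recovers the $L\log L$ bound for $\C_2$ and improves the lacunary bound to $L\log\log L$, which is sharp.
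\end{abstract}

\maketitle

\section{Introduction}

The purely quadratic Carleson operator is
\[
\C_2f(x)=\sup_{\lambda\in\R}\left|\operatorname{p.v.}\int_{\R}f(x-y)e^{2\pi i\lambda y^2}\frac{\mathrm{d}y}{y}\right|,
\]
and its lacunary version $\C_{2,\lac}$ is the same supremum taken over $\lambda\in2^{\Z}$. Stein and Wainger \cite{SW} proved that $\C_2$ is bounded on $L^p$ for $1<p<\infty$. Their theorem covers polynomial phases without a linear term. Linear phases are the subject of Carleson's theorem \cite{Car}, and general polynomial phases were treated by Lie \cite{Lie}. For one fixed phase, the weak type $(1,1)$ inequality is due to Chanillo and Christ \cite{CC}.

The behavior of $\C_2$ near $L^1$ was studied recently by Fragkos, Krause and Lacey \cite{FKL}. As in their paper, we write
\[
\log_1t=\log(10+t),\qquad \log_jt=\log_1(\log_{j-1}t).
\]
Our main purpose is to give a simple proof of their first theorem. They assume that $\Phi(t)=o(t\log_2t)$; the slightly weaker hypothesis below costs nothing.

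\begin{theorem}\label{t:fail}
Let $\Phi$ be a Young function with $\liminf_{t\to\infty}\Phi(t)/(t\log_2t)=0$. For every $\kappa>0$ there is a bounded, compactly supported function $f_\kappa$ such that
\[
\int_{\R}\Phi(|f_\kappa(x)|)\dd x<\kappa\,\bigl|\{\C_{2,\lac}f_\kappa>1\}\bigr|.
\]
Hence neither $\C_{2,\lac}$ nor $\C_2$ satisfies a $\Phi$-modular estimate, and neither is of weak type $(1,1)$.
\end{theorem}

The second theorem of \cite{FKL} gives an $L\log_1L$ estimate for $\C_2$ and an $L(\log_2L)^2\log_4L$ estimate for $\C_{2,\lac}$. Both are contained in the next result.

\begin{theorem}\label{t:pos}
For all $f\in L^1(\R)$ and $\alpha>0$,
\begin{align*}
|\{\C_2f>\alpha\}|&\lesssim\int_{\R}\frac{|f(x)|}{\alpha}\log_1\Bigl(\frac{|f(x)|}{\alpha}\Bigr)\dd x,\\
|\{\C_{2,\lac}f>\alpha\}|&\lesssim\int_{\R}\frac{|f(x)|}{\alpha}\log_2\Bigl(\frac{|f(x)|}{\alpha}\Bigr)\dd x.
\end{align*}
\end{theorem}

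Thus $L\log_2L$ is the sharp modular endpoint for $\C_{2,\lac}$, which answers the lacunary case of a question in \cite{FKL}. We do not determine the sharp endpoint for $\C_2$.

\subsection{Strategy and techniques}

For Theorem \ref{t:fail} we keep the plan of \cite{FKL}. Unit masses are placed at consecutive integers and spread over intervals of rapidly decreasing length. For a suitable $\lambda$, the masses to the left of $x$ are averaged away, while those to the right add up to a harmonic sum, provided that $\lambda x$ is close to an integer. This type of example goes back to Kolmogorov \cite{Kol}; see \cite{Kon} for the threshold $L\log_2L$ in the setting of Fourier series.

In \cite{FKL} the set of such $x$ is a union of Bohr sets. Its measure is bounded below by an arithmetic intersection estimate and a second moment argument. We avoid this by working in base $N$, where $N$ is a power of two comparable to the number of masses, and by using only the modulations $\lambda=N^m$. The phases then align whenever one digit of $x$ is zero, so the measure can be written down exactly. Indicator functions replace smooth wave packets, all errors are $O(1)$, and no auxiliary parameter has to be tuned.

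For Theorem \ref{t:pos} we use the Stein--Wainger decomposition of the kernel and, as in \cite{FKL}, cut $f$ at a height that depends on the amount of oscillation. The lacunary argument of \cite{FKL} then groups the modulations into blocks and uses the sparse bounds of \cite{KL}, a weak type inequality for finite maxima, and Kalton's log-convexity theorem \cite{Kal}. We replace these steps by a second use of the $TT^*$ estimate that already underlies the $L^2$ theory. Estimating the bad part of a Calder\'on--Zygmund decomposition in $L^2$ is an idea of Fefferman \cite{Fef}, used for oscillatory kernels in \cite{CC}. Combining it with a trivial bound on $\log\log|f|$ many scales is in the spirit of Seeger, Tao and Wright \cite{STW}.

The proof of Theorem \ref{t:fail} uses no outside results. The proof of Theorem \ref{t:pos} uses only the textbook facts in Section \ref{s:facts}.

\section{Notation}

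\subsection{General conventions}
The notations $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ with $C$ absolute. We put $e(s)=e^{2\pi is}$, and $\{s\}$ is the fractional part of $s$. An interval $I$ has center $c_I$, its concentric triple is $3I$, and $\langle f\rangle_I=|I|^{-1}\int_If$.

\subsection{The operators}
Set
\[
K_\lambda(y)=\frac{e(\lambda y^2)}{y},\qquad \C_2^\lambda f=\operatorname{p.v.}K_\lambda*f.
\]
Since $|K_\lambda-K_\mu|\lesssim|\lambda-\mu|^{1/2}$, for $f\in L^1$ the quantity $\C_2^\lambda f(x)$ exists and is continuous in $\lambda$ wherever the Hilbert transform of $f$ exists. In particular, the supremum defining $\C_2$ may be restricted to nonzero rational $\lambda$.

\subsection{Modular estimates}
A Young function $\Phi\colon[0,\infty)\to[0,\infty)$ is convex and increasing, with $\Phi(0)=0$. We use only that $\Phi(t)/t$ is nondecreasing. An operator $S$ satisfies a \emph{$\Phi$-modular estimate} if there is a constant $C$ such that $|\{|Sf|>\alpha\}|\le C\int\Phi(|f|/\alpha)$ for all $\alpha>0$ and all bounded, compactly supported $f$.

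\subsection{Classical facts}\label{s:facts}
The following can be found in \cite[Chapters I, II and VIII]{Stein}. The Hardy--Littlewood maximal operator $\mathrm{M}$ and the maximally truncated Hilbert transform $H^*$ are of weak type $(1,1)$, and $\mathrm{M}$ is bounded on $L^2$. If $W\ge0$ is even and nonincreasing on $(0,\infty)$, then $W*|g|\le\|W\|_1\mathrm{M}g$. Finally, for real $A,B$,
\begin{equation}\label{e:vdc}
\left|\int_{-1}^1a(y)e(Ay^2+By)\dd y\right|\lesssim\frac{\|a\|_\infty+\|a'\|_\infty}{(1+|A|+|B|)^{1/2}}.
\end{equation}
This is van der Corput's lemma, applied to the second derivative if $|B|\le4|A|$ and to the first derivative otherwise.

\section{Theorem \ref{t:fail}: The counterexample}

Away from the origin, $K_\lambda$ is nearly constant on intervals shorter than $1/\lambda$ and has small mean on longer ones.

\begin{lemma}\label{l:avg}
Let $\lambda\ge1$, let $J$ be an interval contained in $\{|y|\ge1/8\}$, and let $y_0\in J$. Then
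\[
\langle K_\lambda\rangle_J=K_\lambda(y_0)+O(\lambda|J|)\qquad\text{and}\qquad\langle K_\lambda\rangle_J=O\Bigl(\frac1{\lambda|J|}\Bigr).
\]
\end{lemma}

\begin{proof}
The first bound holds because $|K_\lambda'|\le4\pi\lambda+64$ on $J$. For the second, write $K_\lambda(y)=(4\pi i\lambda y^2)^{-1}\frac{\mathrm{d}}{\mathrm{d}y}e(\lambda y^2)$ and integrate by parts, noting that $y^{-2}$ is monotone and bounded on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Given a large $T$, let $N$ be the largest power of two with $N^{2N^2}\le T$. Then $\log_2T\lesssim\log N$. Put
\[
I_j=[j,\,j+N^{-Nj}],\qquad f=\sum_{j=1}^{2N}\frac{\one_{I_j}}{|I_j|},
\]
so that $0\le f\le T$ and $\|f\|_1=2N$.

For $1\le k\le N$, let $E_k$ be the set of $x\in[k+\frac14,k+\frac34)$ such that
\begin{equation}\label{e:digit}
\{N^mx\}<1/N\quad\text{for some integer $m$ with }Nk\le m<N(k+1).
\end{equation}
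This says that one of $N$ specified base-$N$ digits of $\{x\}$ is zero. The restriction $\frac14\le\{x\}<\frac34$ involves only the first digit, which is not among them. Hence
\[
|E_k|=\tfrac12\bigl(1-(1-1/N)^N\bigr)>\tfrac14.
\]

Fix $x\in E_k$, take $m$ as in \eqref{e:digit}, and let $\lambda=N^m\in2^{\Z}$. The numbers $\lambda|I_j|=N^{m-Nj}$ form a geometric progression, and they are less than $1$ exactly when $j>k$. Apply the first bound of Lemma \ref{l:avg} for $j>k$ and the second for $j\le k$. The errors form two geometric series, so
\[
\C_2^\lambda f(x)=\sum_{j=1}^{2N}\langle K_\lambda\rangle_{x-I_j}=\sum_{j=k+1}^{2N}\frac{e(\lambda(x-j)^2)}{x-j}+O(1).
\]
Since $\lambda$ is an integer,
\[
\lambda(x-j)^2\equiv\lambda(x-k)^2-2(j-k)\{\lambda x\}\pmod1.
\]
We have $\{\lambda x\}<1/N$, and $j-k\le4(j-x)$ for $j>k$. Replacing each numerator by $e(\lambda(x-k)^2)$ therefore changes each term by $O(1/N)$. It follows that
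\[
|\C_2^\lambda f(x)|\ge\sum_{j=k+1}^{2N}\frac1{j-x}-O(1)\ge\log N-O(1).
\]

Let $F=2f/\log N$. For large $T$ we have $0\le F\le T$, and $\C_{2,\lac}F>1$ on the disjoint sets $E_1,\dots,E_N$, whose total measure exceeds $N/4$. Consequently
\[
\int_{\R}\Phi(F)\le\frac{\Phi(T)}{T}\|F\|_1=\frac{\Phi(T)}{T}\cdot\frac{4N}{\log N}\lesssim\frac{\Phi(T)}{T\log_2T}\,\bigl|\{\C_{2,\lac}F>1\}\bigr|.
\]
By hypothesis, there are arbitrarily large $T$ for which $\Phi(T)/(T\log_2T)$ is as small as we please. For a suitable such $T$, take $f_\kappa=F$.
\end{proof}

\section{Positive results}

Fix a smooth even function $\phi$ with $\one_{[-1/2,1/2]}\le\phi\le\one_{[-1,1]}$. The function $\psi(y)=(\phi(y)-\phi(2y))/y$ is smooth and supported in $\frac14\le|y|\le1$. For integers $r\ge1$ and real $t>0$, put
\[
\Psi_{r,t}(y)=\frac1t\,\psi\Bigl(\frac yt\Bigr)e\Bigl(\frac{4^ry^2}{t^2}\Bigr).
\]
Note that $|\Psi_{r,t}|\lesssim1/t$ and $|\Psi_{r,t}'|\lesssim4^r/t^2$.

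We need two $L^2$ bounds, which come from the same kernel estimate. The first is of the type proved by Stein and Wainger \cite{SW}, and we follow their method.

\begin{lemma}\label{l:L2}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] For $h\in L^2$ we have $\bigl\|\sup_{t>0}|\Psi_{r,t}*h|\bigr\|_2\lesssim2^{-r/2}\|h\|_2$.
\item[(ii)] Let $t,\delta>0$. If $h\in L^1$ and $\int_J|h|\lesssim|J|+\delta t$ for all intervals $J$, then $\|\Psi_{r,t}*h\|_2^2\lesssim(2^{-r}+\delta)\|h\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_t(u)=t^{-1}(1+4^r|u|/t)^{-1/2}\one_{\{|u|\le2t\}}$, so that $\|W_t\|_1\lesssim2^{-r}$. We claim that
\begin{equation}\label{e:ker}
\left|\int_{\R}\Psi_{r,t}(u+w)\overline{\Psi_{r,\tau}(w)}\dd w\right|\lesssim W_t(u),\qquad0<\tau\le t.
\end{equation}
With $\rho=\tau/t$, $v=u/t$ and $w=\tau y$, the left side equals
\[
\frac1t\left|\int_{-1}^1\psi(v+\rho y)\psi(y)\,e\bigl(4^r(\rho^2-1)y^2+2\cdot4^r\rho vy\bigr)\dd y\right|.
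\]
It vanishes unless $|v|\le2$. In that case $(1-\rho^2)+2\rho|v|\ge|v|/2$, and \eqref{e:vdc} gives \eqref{e:ker}.

For (i), it suffices to bound $Sh(x)=(\Psi_{r,t(x)}*h)(x)$, where $t(\cdot)$ is measurable and takes finitely many values. By \eqref{e:ker}, the kernel of $SS^*$ is $O\bigl(W_{t(x)}(x-x')+W_{t(x')}(x-x')\bigr)$. Hence
\[
\|S^*g\|_2^2\lesssim2^{-r}\int_{\R}|g|\,\mathrm{M}g\lesssim2^{-r}\|g\|_2^2.
\]

For (ii), the case $\tau=t$ of \eqref{e:ker} gives $\|\Psi_{r,t}*h\|_2^2\lesssim\|h\|_1\,\|W_t*|h|\|_\infty$. Now $W_t=\int_0^{1/t}\one_{\{W_t>a\}}\dd a$, and each set $\{W_t>a\}$ is an interval. So
\[
W_t*|h|\lesssim\int_0^{1/t}\bigl(|\{W_t>a\}|+\delta t\bigr)\dd a=\|W_t\|_1+\delta.\qedhere
\]
\end{proof}

\subsection{The $L\log_1L$ and $L\log_2L$ estimates}

\begin{proof}[Proof of Theorem \ref{t:pos}]
By complex conjugation it is enough to consider $\lambda>0$. We treat the two operators together. Let $\Lambda$ be the set of positive rationals in the full case, and $\Lambda=2^{\Z}$ in the lacunary case. For $\lambda\in\Lambda$, put $t_r=t_r(\lambda)=2^r\lambda^{-1/2}$. Telescoping gives
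\[
K_\lambda(y)=K_\lambda(y)\phi(y/t_0)+\sum_{r\ge1}\Psi_{r,t_r}(y).
\]
The first term differs from $y^{-1}\one_{\{|y|\le t_0\}}$ by $O(t_0^{-1})\one_{\{|y|\le t_0\}}$, so its contribution is $O(H^*f+\mathrm{M}f)$. By homogeneity, it remains to estimate the measure of the set where
\[
\C^{\osc}f=\sup_{\lambda\in\Lambda}\sum_{r\ge1}|\Psi_{r,t_r}*f|
\]
exceeds $3$.

\medskip\noindent\emph{The decomposition.}
Let $\mathcal I$ be the family of maximal dyadic intervals $I$ with $\langle|f|\rangle_I>1$. These are disjoint, $\langle|f|\rangle_I\le2$, and $|f|\le1$ almost everywhere outside their union. The set $\Omega=\bigcup_{I\in\mathcal I}3I$ has measure at most $3\|f\|_1$. For $r\ge1$ define
\[
f_r=f\one_{\{|f|>2^{r/2}\}},\qquad b_{r,I}=(f_r-\langle f_r\rangle_I)\one_I,\qquad g_r=f-\sum_{I\in\mathcal I}b_{r,I}.
\]
Then $b_{r,I}$ has mean zero and $\|b_{r,I}\|_1\le2\int_I|f_r|\le4|I|$. Since $g_r=(f-f_r)+\sum_I\langle f_r\rangle_I\one_I$, we also have $\|g_r\|_\infty\le2^{r/2}+2$ and $\|g_r\|_1\le\|f\|_1$.

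Let $D_r=8^r$ in the full case and $D_r=r^4$ in the lacunary case, and set
\[
\mathcal I_{r,t}=\{I\in\mathcal I:\ D_r|I|<t\le8^r|I|\},\qquad h_{r,t}=\sum_{I\in\mathcal I_{r,t}}b_{r,I}.
\]
In the full case $\mathcal I_{r,t}$ is empty, and in the lacunary case every $t_r$ lies in $2^{\Z/2}$. So in both cases $\C^{\osc}f\le G+R+\sum_{I\in\mathcal I}P_I$, where
\begin{gather*}
G=\sum_{r\ge1}\sup_{t>0}|\Psi_{r,t}*g_r|,\qquad R=\sum_{r\ge1}\sup_{t\in2^{\Z/2}}|\Psi_{r,t}*h_{r,t}|,\\
P_I=\sup_{\lambda\in\Lambda}\sum_{r\,:\,I\notin\mathcal I_{r,t_r}}|\Psi_{r,t_r}*b_{r,I}|.
\end{gather*}

\medskip\noindent\emph{The term $G$.}
By Lemma \ref{l:L2}(i),
\[
\|G\|_2\lesssim\sum_{r\ge1}2^{-r/2}\,2^{r/4}\|f\|_1^{1/2}\lesssim\|f\|_1^{1/2}.
\]

\medskip\noindent\emph{The term $R$.}
Only the lacunary case needs an argument. The intervals in $\mathcal I_{r,t}$ are disjoint and shorter than $r^{-4}t$, so $\int_J|h_{r,t}|\le4(|J|+2r^{-4}t)$ for every interval $J$. For fixed $r$, each $I$ belongs to $\mathcal I_{r,t}$ for at most $6r$ values $t\in2^{\Z/2}$. Lemma \ref{l:L2}(ii) with $\delta=r^{-4}$ gives
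\[
\sum_{t\in2^{\Z/2}}\|\Psi_{r,t}*h_{r,t}\|_2^2\lesssim r^{-4}\sum_{t\in2^{\Z/2}}\|h_{r,t}\|_1\lesssim r^{-3}\|f\|_1.
\]
Therefore $\|R\|_2\lesssim\sum_{r\ge1}r^{-3/2}\|f\|_1^{1/2}\lesssim\|f\|_1^{1/2}$.

\medskip\noindent\emph{The terms $P_I$.}
Let $x\notin3I$ and $\Delta=|x-c_I|$. By the support of $\psi$, we have $\Psi_{r,t}*b_{r,I}(x)=0$ unless $\Delta/2\le t\le6\Delta$. For each $\lambda$, at most four of the scales $t_r$ lie in this range. For $t$ in this range, the bounds on $\Psi_{r,t}$ and $\Psi_{r,t}'$ and the mean zero property give
\[
|\Psi_{r,t}*b_{r,I}(x)|\lesssim\frac1\Delta\min\Bigl(1,\frac{4^r|I|}{t}\Bigr)\int_I|f_r|.
\]
If $I\notin\mathcal I_{r,t}$, there are two possibilities. The first is $t>8^r|I|$, and then
\[
4^r|I|/t\le(|I|/t)^{1/3}\lesssim(|I|/\Delta)^{1/3}.
\]
The second is $t\le D_r|I|$, and then $\Delta\le2D_r|I|$. Here we use that $f_r(y)\ne0$ forces $2^{r/2}<|f(y)|$, and hence $D_r\le D(y)$, where
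\[
D(y)=\begin{cases}(1+|f(y)|)^6&\text{in the full case},\\ (3\log_1|f(y)|)^4&\text{in the lacunary case}.\end{cases}
\]
Combining the two possibilities,
\[
P_I(x)\lesssim\int_I|f(y)|\left(\frac{|I|^{1/3}}{\Delta^{4/3}}+\frac{\one_{\{\Delta\le2D(y)|I|\}}}{\Delta}\right)\mathrm{d}y.
\]
Integrating in $x$ gives $\int_{\R\setminus3I}P_I\lesssim\int_I|f|(1+\log D)$.

\medskip
Chebyshev's inequality now yields
\[
|\{\C^{\osc}f>3\}|\le|\Omega|+\|G\|_2^2+\|R\|_2^2+\sum_{I\in\mathcal I}\int_{\R\setminus3I}P_I\lesssim\int_{\R}|f|(1+\log D).
\]
Finally, $1+\log D\lesssim\log_1|f|$ in the full case, and $1+\log D\lesssim\log_2|f|$ in the lacunary case.
\end{proof}

\end{document}
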